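\documentclass[a4paper,12pt]{article}

\usepackage[top=3.0cm,bottom=3.0cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{}[theorem]
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\del}{\backslash}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\st}{st}

\begin{document}

\title{Highly Connected Excluded Minors for the Classes of Frame Matroids and Lifted-graphic Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Geelen showed that the class of frame matroids and the class of lifted-graphic matroids have infinitely many excluded minors, and conjectured for each class that these have bounded branch-width. We disprove both conjectures: each class has infinitely many $6$-connected excluded minors whose branch-width is linear in their size. We also prove that this connectivity is best possible, as the only $7$-connected excluded minors for either class are $U_{3,7}$ and $U_{4,7}$.
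\end{abstract}

\section{Introduction}

A matroid is a {\em frame matroid} if some extension of it has a basis $V$ such that every element is spanned by at most two members of $V$. It is {\em lifted-graphic} if it can be extended by one element whose contraction leaves a graphic matroid. These two minor-closed classes go back to Zaslavsky \cite{Zas}. Geelen, Gerards, and Whittle \cite{GGW} placed both inside the class of {\em quasi-graphic} matroids, which are the matroids that have a framework. A {\em framework} for $N$ is a graph $G$ such that
\begin{itemize}
\item[(QG1)] the edges of $G$ are the elements of $N$,
\item[(QG2)] the rank of the edge set of a component of $G$ is at most its number of vertices,
\item[(QG3)] no non-loop edge at a vertex $v$ is spanned by the edges not incident with $v$, and
\item[(QG4)] no circuit of $N$ forms a subgraph with more than two components.
\end{itemize}

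Throughout the paper, $\cM$ denotes either the class of frame matroids or the class of lifted-graphic matroids. Chen and Geelen \cite{CG} found infinitely many excluded minors for $\cM$. They expected that the large excluded minors could nevertheless be described explicitly, and as a step in that direction they made the following conjecture for each of the two classes.

\begin{conjecture}(\cite{CG}, Conjectures 1.3 and 1.4.)\label{conj}
The excluded minors for $\cM$ have bounded branch-width.
\end{conjecture}

The examples in \cite{CG} are built from a chain of $4$-cycles. They have bounded branch-width and many $4$-element cocircuits. We show that neither feature is forced, so that Conjecture \ref{conj} fails for both classes.

\begin{theorem}\label{wide}
There is a constant $c>0$ such that, for every sufficiently large integer $m$, the class $\cM$ has a $6$-connected excluded minor with $12m-6$ elements and branch-width at least $cm$.
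\end{theorem}

\begin{theorem}\label{universal}
Every graphic matroid with $q\geq1$ elements is a minor of an excluded minor for $\cM$ that has $24q+6$ elements.
\end{theorem}

What can be bounded is the connectivity, and the value in Theorem \ref{wide} is the exact limit.

\begin{theorem}\label{seven}
The $7$-connected excluded minors for $\cM$ are $U_{3,7}$ and $U_{4,7}$.
\end{theorem}

Chen \cite{Chen} proved that these two matroids are the only $9$-connected excluded minors for quasi-graphic matroids. That theorem does not restrict those excluded minors for $\cM$ that are quasi-graphic, as all the examples in \cite{CG} and in this paper are. Its proof, however, supplies our main tool. In a framework for a highly connected matroid almost every vertex is {\em fixed}, that is, it reappears with the same edges in every other framework, and this allows a framework for a single-element deletion to be extended. A similar notion was used for frame matroids by DeVos and Funk \cite{DF}. We determine how much freedom is left at the other vertices. It amounts to the three ways of pairing four terminals. Each pairing can account for two edges at a vertex, and this explains the number six in Theorem \ref{wide}.

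Excluded minors of connectivity two for frame matroids were studied by DeVos, Funk, and Pivotto \cite{DFP}. Funk and Mayhew \cite{FM} showed that $\cM$ has finitely many excluded minors of each rank.

Section 2 collects the facts about frameworks that we use. Theorems \ref{wide} and \ref{universal} are proved in Section 3. In Section 4 we locate the fixed vertices of a framework, and in Section 5 we prove Theorem \ref{seven}.

\section{Preliminaries}

Matroid notation not explained here is that of Oxley \cite{Oxley}. Connectivity of matroids means Tutte connectivity, and $\lambda_N(X)=r_N(X)+r_N(E(N)-X)-r(N)$. The {\em girth} and {\em cogirth} of a matroid are the least sizes of a circuit and of a cocircuit.

A {\em link} of a graph $G$ is a non-loop edge, and $G^\circ$ is obtained from $G$ by deleting all loops. For $X\subseteq E(G)$, the subgraph $G[X]$ consists of $X$ and the set $V(X)$ of ends of its edges. We often identify a subgraph with its edge set. For $A\subseteq V(G)$, let $\delta_G(A)$ be the set of links with exactly one end in $A$. A graph is {\em $k$-connected} if it has more than $k$ vertices and stays connected whenever fewer than $k$ vertices are deleted.

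Let $G$ be a framework for $N$. Every cycle of $G$ is either a circuit of $N$ or independent; it is called {\em balanced} or {\em unbalanced} accordingly. A subgraph is {\em balanced} if all its cycles are, and {\em unbalanced} otherwise. A set $R$ of edges is {\em balancing} if $G\del R$ is balanced. As in \cite{BFS}, a {\em bracelet} is a union of two vertex-disjoint unbalanced cycles.

\begin{lemma}(\cite{GGW}, Sections 2--4.)\label{basic}
Let $G$ be a framework for $N$, and let $X\subseteq E(N)$.
\begin{enumerate}
\item $G[X]$ is a framework for $N|X$.
\item $r_{M(G)}(X)\leq r_N(X)\leq |V(X)|$, and the first inequality is an equality if and only if $X$ is balanced.
\item If $X$ is a circuit, then $G[X]$ is a balanced cycle, a bracelet, or a connected graph with $|X|-1$ vertices and minimum degree at least two.
\end{enumerate}
\end{lemma}

We use the following consequences without reference. A connected subgraph with $k$ vertices has rank $k-1$ if it is balanced and rank $k$ otherwise. The closure of a balanced set is balanced. Hence a cycle with exactly one edge in a minimal balancing set is unbalanced. Finally, a bracelet is either independent or a circuit.

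\begin{lemma}(\cite{GGW}, Lemma 3.7.)\label{certify}
If $|E(N)|\geq4$, then every connected graph satisfying (QG1)--(QG3) is a framework for $N$.
\end{lemma}

A framework is a {\em frame representation} if all its bracelets are independent, and a {\em lifted-graphic representation} if all its bracelets are dependent. A matroid is frame, or lifted-graphic, exactly when it has a representation of the corresponding kind (\cite{GGW}, Sections 5 and 6). In a lifted-graphic representation $G$ of $N$, every unbalanced set $X$ satisfies $r_N(X)=r_{M(G)}(X)+1$, and so $N/X=M(G)/X$.

To treat the two classes together, call a bracelet {\em bad} if it is dependent and $\cM$ is the class of frame matroids, or if it is independent and $\cM$ is the class of lifted-graphic matroids. An {\em $\cM$-representation} is a framework with no bad bracelet. Every connected matroid in $\cM$ has a connected $\cM$-representation: delete isolated vertices and, in the lifted-graphic case, identify one vertex from each component.

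\begin{theorem}(\cite{GGW}, Theorems 7.1 and 7.2.)\label{loop}
Let $G$ be a framework for a $3$-connected matroid with at least four elements, and suppose that $G$ has a loop at $v$. If the edges not incident with $v$ span this loop, then $G$ is a lifted-graphic representation. Otherwise $G$ is a frame representation.
\end{theorem}

\begin{lemma}(\cite{Chen}, Lemma 2.5; see also \cite{BFS}.)\label{disconnected}
A disconnected framework without isolated vertices for a connected matroid is a lifted-graphic representation.
\end{lemma}

A basis $B$ is {\em free} if $B\cup\{e\}$ is a circuit for every $e\notin B$. Chen and Whittle \cite{CW} observed that removing a free basis from the set of bases gives a matroid, provided another basis exists. This operation, {\em tightening}, reverses the relaxation of a circuit-hyperplane. Each of the two operations changes the rank of one set only.

\section{$6$-connected excluded minors with large branch-width}

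Chen and Geelen \cite{CG} tighten or relax two complementary sets, each of which spoils one representation, and they rule out other representations with the help of small cocircuits. We keep this plan, but use three sets, in graphs that are otherwise almost arbitrary. For binary matroids, passing between the graphs $H_1,H_2,H_3$ below is known as a Lov\'asz flip; see \cite{Piv}.

Let $m\geq2$. An {\em $m$-web} is a simple graph $G$ whose vertex set is partitioned into stable sets $V_1,\ldots,V_4$ of size $m$, with a {\em terminal} $t_a$ in each $V_a$, such that for all $a<b$ the subgraph $P_{ab}$ induced on $V_a\cup V_b$ is a path from $t_a$ to $t_b$. The six paths may be chosen independently of one another. The terminals are pairwise non-adjacent and have degree three, and all other vertices have degree six. Moreover, $G$ is $3$-connected, since any two vertices miss some $P_{ab}$ and every vertex has a neighbour on this path.

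Fix an $m$-web $G$, and put $E=E(G)$ and $r=4m-2$. Then $E$ is partitioned into the $r$-element sets
\[B_1=E(P_{12}\cup P_{34}),\qquad B_2=E(P_{13}\cup P_{24}),\qquad B_3=E(P_{14}\cup P_{23}).\]
Let $H_i$ be obtained from $G$ by identifying the two ends of each of the two paths of $B_i$. It is a connected loopless graph with $r$ vertices.

For $X\subseteq E$, let $c(X)$ be the number of components of the graph $(V(G),X)$. In the frame case, put $\varepsilon(X)=1$ if one of these components contains all four terminals. In the lifted-graphic case, put $\varepsilon(X)=1$ if each of them contains an even number of terminals. Otherwise put $\varepsilon(X)=0$. There is a matroid $\Omega_0$ of rank $r$ on $E$ with
\[r_{\Omega_0}(X)=4m-c(X)-\varepsilon(X).\tag{3.1}\]
Indeed, extend $M(G)$ by one element and contract it. In the frame case, the element is placed freely on the flat spanned by a temporarily added $K_4$ on the terminals. In the lifted-graphic case, it is the incidence vector of the set of terminals over GF$(2)$.

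Every edge $e\notin B_i$ joins the two paths of $B_i$, so $B_i\cup\{e\}$ is a spanning tree whose leaves are terminals. By (3.1), $B_i$ is therefore a free basis of $\Omega_0$ in the frame case, and a circuit-hyperplane in the lifted-graphic case. To {\em alter} $B_i$ is to tighten it or to relax it, respectively. Whether $B_i$ can be altered depends only on the rank of the matroid and of the sets differing from $B_i$ in at most two elements, so the three alterations do not interfere. Let $\Omega=\Omega(G)$ be obtained from $\Omega_0$ by altering all three sets. For $i\in\{1,2,3\}$, let $\Omega_i$ be obtained by altering the two sets other than $B_i$.

\begin{lemma}\label{cocircuits}
In each of $\Omega,\Omega_1,\Omega_2,\Omega_3$, the cocircuits with at most six elements are the sets $\delta_G(A)$, where $A$ consists of one non-terminal vertex or of two terminals. They all have exactly six elements.
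\end{lemma}
\begin{proof}
Consider a non-empty cut $\delta_G(A)$ with at most six edges. Some two terminals are on the same side, and their path has an even number of edges in the cut. So the six paths cannot all meet the cut. Replacing $A$ by its complement if necessary, we may assume that $A$ is disjoint from some $P_{ab}$. A terminal in $A$ has two neighbours on $P_{ab}$, and any other vertex in $A$ has four. A terminal together with a non-terminal gives a cut of size at least seven. Hence $A$ is a single vertex or a pair of terminals.

Let $D\subseteq E$ with $|D|\leq6$. As $|E-D|>r$, the rank of $E-D$ in all four matroids is given by (3.1). Thus $D$ contains a cocircuit if and only if $c(E-D)+\varepsilon(E-D)\geq3$. This holds for the listed sets. If $D$ is not listed, then either $G\del D$ is connected, or it has two components and one of them is a single terminal. In both cases the inequality fails.
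\end{proof}

\begin{theorem}\label{excluded}
For every $m$-web $G$, the matroid $\Omega(G)$ is an excluded minor for $\cM$.
\end{theorem}
\begin{proof}
By Lemmas \ref{cocircuits} and \ref{certify}, $H_i$ is a framework for both $\Omega$ and $\Omega_i$.

\begin{claim}\label{inclass}
$H_i$ is an $\cM$-representation of $\Omega_i$.
\end{claim}
\begin{proof}[Subproof.]
Let $B$ be a bracelet. The cycles of $G$ are dependent in $\Omega_i$, so each cycle of $B$ passes through one of the two identified vertices. Hence, in $G$, the set $B$ forms two disjoint paths that pair the terminals as $B_i$ does. In particular $B$ is not an altered set, and (3.1) shows that it is not bad.
\end{proof}

The matroids $\Omega$ and $\Omega_i$ differ only in the rank of $B_i$. So $\Omega\del e=\Omega_i\del e$ for $e\in B_i$, and $\Omega/e=\Omega_i/e$ for $e\notin B_i$. By \ref{inclass}, all proper minors of $\Omega$ are in $\cM$.

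Suppose that $\Omega\in\cM$. The edges at each vertex of the connected graph $H_1$ form a cocircuit, so $\Omega$ is connected. Let $H$ be a connected $\cM$-representation of $\Omega$. It has $3r$ edges and at least $r$ vertices, and by (QG3) the edges at each vertex contain a cocircuit. By Lemma \ref{cocircuits}, $H$ is loopless with exactly $r$ vertices, and these give $r$ distinct listed cocircuits which cover every element exactly twice.

An edge of $G$ between two non-terminals lies in only two listed cocircuits, and every non-terminal is incident with such an edge. So the cocircuits of all $r-2$ non-terminals are used. The other two must cover each edge at a terminal once, so they come from complementary pairs of terminals. Hence $H=H_i$ for some $i$. But $B_i$ is a bad bracelet of $H_i$ with respect to $\Omega$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}.]
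Let $J$ be a graph with $q$ edges and no isolated vertices, and put $m=2q+1$. Identify $V_1-\{t_1\}$ with the set of half-edges of $J$. Choose $P_{12}$ so that, in the order it induces on $V_1$, the half-edges at each vertex of $J$ are consecutive. Choose $P_{13}$ so that the two halves of each edge are consecutive, and choose the other four paths arbitrarily. Contracting subpaths of $P_{12}$ shows that $J$ is a minor of $G'=G-\{t_1,\ldots,t_4\}$. By (3.1), $\Omega(G)|E(G')=M(G')$. Since $|E|=12m-6=24q+6$, the result follows from Theorem \ref{excluded}.
\end{proof}

Graphic matroids have unbounded branch-width, so Conjecture \ref{conj} is already disproved. For Theorem \ref{wide} we start from an expander.

\begin{theorem}(\cite{Bol,KW,Wor}.)\label{random}
There is $c_0>0$ such that, for every $\ell$ and all sufficiently large $k$, some simple $6$-regular graph $J$ on $k$ vertices has girth at least $\ell$, decomposes into three Hamilton cycles, and satisfies $|\delta_J(A)|\geq c_0|A|$ whenever $|A|\leq k/2$.
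\end{theorem}

Indeed, a random $6$-regular graph has the first property with probability bounded away from zero \cite{Wor}, and has the second \cite{KW} and the third \cite{Bol} with probability tending to one.

\begin{lemma}\label{goodweb}
There is a constant $c_1$ such that, for every $\ell$ and all sufficiently large $m$, some $m$-web $G$ has the following properties.
\begin{enumerate}
\item All cycles, and all paths between distinct terminals, have at least $\ell$ edges.
\item Every partition $(X,Y)$ of $E(G)$ satisfies $\min\{|X|,|Y|\}\leq c_1|V(X)\cap V(Y)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $J$ from Theorem \ref{random} with a vertex set $W_1$ of size $m-1$. Subdivide every edge once, and let $W_2,W_3,W_4$ be the sets of new vertices on the three Hamilton cycles. For $2\leq a<b\leq4$, add a cycle on $W_a\cup W_b$ that alternates between $W_a$ and $W_b$. In the resulting $6$-regular graph $\widehat G$, any two of $W_1,\ldots,W_4$ induce a cycle. Choose the three added cycles so that the girth $\gamma$ of $\widehat G$ is largest and, subject to this, the number of cycles of length $\gamma$ is least.

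Suppose that $\gamma<\ell$. A cycle of length $\gamma$ contains an edge $xy$ of an added cycle. Orient the added cycle from $x$ to $y$. As $m$ is large, it has an edge directed from $x'$ to $y'$, at distance at least $\ell$ from $xy$ in $\widehat G$, with $x'$ in the same class as $y$. Replacing $xy,x'y'$ by $xx',yy'$ gives another admissible choice. A cycle using a new edge contains either an old path from $\{x,y\}$ to $\{x',y'\}$, or both an old $x$--$y$ path and an old $x'$--$y'$ path, each of length at least $\gamma-1$. So it is longer than $\gamma$. As a cycle of length $\gamma$ has been destroyed, this contradicts our choice. Thus $\gamma\geq\ell$.

Choose one edge on each of the six cycles, pairwise at distance at least $\ell$. Add four terminals, and replace each chosen edge $xy$, where $x\in W_a$ and $y\in W_b$, by $t_ay$ and $t_bx$. This gives an $m$-web $G$ satisfying (1).

For (2), we may assume that $X,Y\neq\emptyset$, so $S=V(X)\cap V(Y)$ is non-empty. Let $A=W_1\cap V(X)$. With at most three exceptions, each edge of $\delta_J(A)$ corresponds to a two-edge path of $G$, and this path meets $S$. Hence $|\delta_J(A)|\leq6|S|+3$, and one of $A$ and $W_1-A$ has at most $9|S|/c_0$ vertices. Every vertex of $G$ is within distance two of $W_1$. So every vertex of $V(X)$ is within distance two of $A\cup S$, and every vertex of $V(Y)$ is within distance two of $(W_1-A)\cup S$. Since degrees are at most six, (2) holds with $c_1$ depending only on $c_0$.
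\end{proof}

\begin{proof}[Proof of Theorem \ref{wide}.]
We may assume that $c_1\geq1$. Fix $\ell>24c_1$, take $G$ from Lemma \ref{goodweb}, and let $\Omega=\Omega(G)$. By Theorem \ref{excluded}, $\Omega$ is an excluded minor with $12m-6$ elements.

Let $(X,Y)$ be a partition of $E$ with $2\leq|X|\leq|Y|$. Put $S=V(X)\cap V(Y)$, and let $\nu$ be the total number of components of $G[X]$ and $G[Y]$. As $G$ is simple and $3$-connected, each of these components has at least three vertices in $S$, or is a single edge with both ends in $S$. Each vertex of $S$ lies in two components, at most one of which is a single edge. So $\nu\leq(\frac12+\frac13)|S|$. Since $r_\Omega\geq r_{M(G)}-1$ on all sets, with equality on $E$, we obtain
\[\lambda_\Omega(X)\geq\lambda_{M(G)}(X)-1=|S|-\nu\geq\frac{|S|}{6}\geq\frac{|X|}{6c_1}.\tag{3.2}\]
Every branch-decomposition displays a partition with at least $|E|/3$ elements on each side, so (3.2) gives the bound on branch-width.

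Suppose that $(X,Y)$ is a $j$-separation of $\Omega$ with $j\leq5$ and $|X|\leq|Y|$. Then $|X|<\ell$ by (3.2), so $X$ is independent by (3.1) and Lemma \ref{goodweb} (1). Hence $\lambda_\Omega(X)=r^*_\Omega(X)$, which is at least $j$ because $\Omega$ has cogirth six. This contradiction shows that $\Omega$ is $6$-connected.
\end{proof}

\section{Frameworks for matroids without small circuits}

Let $G$ be a connected framework for a $3$-connected matroid $N$ with at least four elements. The {\em star} $\st_G(v)$ of a vertex $v$ is the set of elements that are not spanned by the edges avoiding $v$. It is a union of cocircuits, and it consists of the links at $v$ and possibly one loop at $v$. If some loop is in no star, then $G$ is a lifted-graphic representation by Theorem \ref{loop}, and the loop may be moved to any vertex. When we delete a set $S$ of vertices, such a loop is understood to be moved off $S$ first. Thus $E(G-S)$ is always the flat $E(N)-\bigcup_{v\in S}\st_G(v)$.

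We call $v$ {\em fixed} in $G$ if $\st_G(v)$ is a cocircuit and is a star of every connected framework for $N$. Chen \cite{Chen} uses this word for a sufficient condition, namely that deleting the star leaves a $3$-connected non-graphic matroid. A set $S\subseteq V(G)$ is {\em blocking} if $G^\circ-S$ is balanced. This defines {\em blocking vertices} and {\em blocking pairs}. Note that we ignore loops here, and that a blocking pair need not be minimal.

We say that $G$ is {\em sturdy} if it is $5$-connected and unbalanced, and $N$ has girth at least seven and cogirth at least five. By Lemma \ref{basic}, a sturdy framework has the following properties, the first of which uses only the girth.
\begin{itemize}
\item[(S1)] A connected subgraph with at most six edges has at most one cycle, and for $j\leq5$ a subgraph with $j$ vertices has at most $j$ edges.
\item[(S2)] Every balancing set has at least five edges.
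\end{itemize}
Our aim is to show that every vertex of a sturdy framework is fixed or lies in a blocking pair. The first three lemmas are variants of Lemmas 5.5, 5.4 and 2.12 of \cite{Chen}.

\begin{lemma}\label{separation}
Let $j\in\{1,2\}$, and let $G$ be a $(j+2)$-connected unbalanced framework for a matroid $N$ of girth at least four. Then one side of each $j$-separation of $N$ is a balancing set of size $j$.
\end{lemma}
\begin{proof}
Let $(X,Y)$ be a $j$-separation. By Lemma \ref{basic}, $\lambda_{M(G)}(X)\leq\lambda_N(X)+1\leq j$. Since $M(G)$ is vertically $(j+2)$-connected (\cite{Oxley}, Section 8.6), one side, say $Y$, spans $M(G)$. Then $r_N(Y)\geq r(N)-1$, so $j-1\geq\lambda_N(X)\geq r_N(X)-1\geq j-1$. Equality shows that $Y$ is balanced and $r_N(X)=j$, whence $|X|=j$.
\end{proof}

\begin{lemma}\label{twosets}
Let $J$ be a loopless framework, and let $S_1,S_2$ be disjoint blocking sets of $J$. Suppose that $J-(S_1\cup S_2)$ is connected and contains a neighbour of every vertex of $S_1\cup S_2$. Then the edges between $S_1$ and $S_2$ form a balancing set of $J$.
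\end{lemma}
\begin{proof}
Take a spanning tree of $J-(S_1\cup S_2)$ and attach each vertex of $S_1\cup S_2$ to it as a leaf. The closure of the resulting tree is balanced, and it contains $E(J-S_1)$ and $E(J-S_2)$.
\end{proof}

\begin{lemma}\label{criterion}
Let $G$ be a sturdy framework and $H$ a connected framework for $N$. Suppose that $G-v$ has no balancing set of size at most one, and that $\st_G(v)$ is not a star of $H$. Put $X=E(G-v)$. Then
\begin{enumerate}
\item $G-v$ has a balancing set $\{g,h\}$ such that $(N|X)/\{g,h\}$ is graphic, or
\item $H[X]$ is a simple $3$-connected spanning subgraph of $H$, and $N|X=M(H[X])$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $X$ is a hyperplane, and $N|X$ is connected by Lemma \ref{separation}. Suppose that a vertex $a$ of $H$ is incident with no link in $X$. Then $|\st_H(a)\cap X|\leq1$, and as $N|X$ has no coloop, this intersection is empty. So $\st_H(a)=\st_G(v)$, a contradiction. Hence every vertex of $H$ is incident with a link in $X$.

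Suppose that $H[X]$ is disconnected. By Lemma \ref{disconnected}, it is a lifted-graphic representation of $N|X$. Each component is unbalanced, since $N|X$ is connected, and contains a link. So one component and the union of the others form a $2$-separation of $N|X$, and contracting either side leaves a graphic matroid. Lemma \ref{separation}, applied to $G-v$, gives (1).

If $H[X]$ is connected, then it is balanced, because $r_N(X)<|V(H)|$. So $N|X=M(H[X])$. If this matroid is $3$-connected then (2) holds, and otherwise Lemma \ref{separation} gives (1).
\end{proof}

\begin{theorem}\label{fixed}
In a sturdy framework, every vertex that lies in no blocking pair is fixed.
\end{theorem}
\begin{proof}
Let $G$ be a sturdy framework and $H$ a connected framework for $N$, and put $r=r(N)$. Call a vertex of $G$ {\em lost} if its star is not a star of $H$. If $v$ lies in no blocking pair, then $G-v$ has no balancing set of size at most one, and in particular $\st_G(v)$ is a cocircuit. Suppose that such a vertex $v$ is lost, and put $X=E(G-v)$.

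\begin{claim}\label{notone}
Outcome (1) of Lemma \ref{criterion} does not occur.
\end{claim}
\begin{proof}[Subproof.]
Suppose that it does. Then $N'=(N|X)/\{g,h\}$ is a simple graphic matroid of rank $r-3$. As $v$ is in no blocking pair, $g=xy$ and $h=zu$ are links of $G$ with four distinct ends.

For $t\in\{z,u\}$, the graph $G-\{v,x,t\}$ is balanced and $2$-connected, and $g,h$ attach to it as pendant edges. So its edge set spans a hyperplane $F_t$ of $N'$, and $N'|F_t$ is connected. Let $p\notin\{g,h\}$ be an edge from $x$ or $t$ to $G-\{v,x,t\}$. Adding $g,h,p$ to that graph creates a cycle containing exactly one of $g,h$. This cycle is unbalanced, so $p\notin F_t$.

An edge from $u$ to a vertex outside $\{v,x,z,u\}$ therefore lies in $F_z-F_u$. Hence the complements of $F_z$ and $F_u$ are the sets of edges at two distinct vertices of a connected simple graph representing $N'$, and they share at most one element. But by (S1) we may assume that $x$ has at most one neighbour in $\{z,u\}$. Then $x$ has two neighbours outside $\{v,y,z,u\}$, and the edges to them lie in neither hyperplane, a contradiction.
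\end{proof}

\begin{claim}\label{triangle}
There is a vertex $w\neq v$ such that $N|E(G-\{v,w\})$ is disconnected. For every such $w$, this matroid has a unique coloop $g_w$, and $w$ and $g_w$ lie in a triangle of $G$ whose edges form a balancing set of $G-v$. Moreover, $w$ is lost.
\end{claim}
\begin{proof}[Subproof.]
By \ref{notone}, $N|X=M(\Gamma)$ for the simple $3$-connected graph $\Gamma=H[X]$. For $w\neq v$, the graph $G-\{v,w\}$ is connected and unbalanced, so $D_w=\st_G(w)\cap X$ is a bond of $\Gamma$. Call $w$ {\em plain} if $D_w$ is the set of edges at a vertex of $\Gamma$, or equivalently, if $N|E(G-\{v,w\})$ is connected. A vertex that is not plain is lost. If every $w$ were plain, then $G^\circ-v$ would be a subgraph of $\Gamma$ and so would be balanced, which it is not.

Suppose that $w$ is not plain. The edge sets on the two sides of $D_w$ form a $1$-separation. By Lemma \ref{separation}, one of them is a balancing set $\{g_w\}$ of $G-\{v,w\}$. So $D_w$ consists of the edges that share exactly one end with $g_w$ in $\Gamma$. The graph $(G-\{v,w\})\del g_w$ is balanced and $2$-connected, so $g_w$ is the only coloop. As $\{v,w\}$ is not blocking, $g_w$ is a link $xy$ of $G$.

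If $x$ were plain, then $D_x\subseteq D_w\cup\{g_w\}$, although $x$ has at least four neighbours in $G-v$. So $x$ is not plain. Since $g_w\in D_x$, the edges $g_w$ and $g_x$ share exactly one end $a$ in $\Gamma$. Every other edge of $\Gamma$ at $a$ lies in $D_w\cap D_x$, and there is such an edge. Thus $w$ is adjacent to $x$ in $G$, and likewise to $y$. Let $R$ be the resulting triangle through $w$ and $g_w$.

By the same argument $x$ and $g_x$ lie in a triangle. By (S1) this triangle is $R$, and only one edge joins $w$ and $x$. So $R$ is the set of edges of $\Gamma$ at $a$, which is a cocircuit of $N|X$. As $(G-v)\del R$ is connected, it is balanced.
\end{proof}

Fix $w$, $g_w=xy$ and $R$ as above. If $w$ were in no blocking pair, then \ref{triangle} with $v$ and $w$ interchanged would give a triangle through $v$ and $g_w$, contrary to (S1). So there is a blocking pair $\{w,w'\}$, and $w'\neq v$. The graph $G^\circ-\{v,w,w'\}$ is balanced and $2$-connected, so it cannot contain the coloop $g_w$. Hence we may assume that $w'=x$.

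Apply Lemma \ref{twosets} to $G^\circ\del R$ with the sets $\{v\}$ and $\{w,x\}$. Since $R$ is balancing in $G-v$, every loop of $G$ is at $v$. It follows that the edges with all their ends in $\{v,w,x,y\}$ form a balancing set of $G$. This contradicts (S1) and (S2).
\end{proof}

Next we show that there are few blocking pairs, and that deleting a suitable edge creates no new ones.

\begin{lemma}\label{four}
If a sturdy framework $G$ has no blocking vertex, then at most four of its vertices lie in blocking pairs.
\end{lemma}
\begin{proof}
Let $S_1,S_2$ be distinct blocking pairs, and put $I=S_1\cap S_2$. By Lemma \ref{twosets}, $G^\circ-I$ has a minimal balancing set $R$ consisting of edges between $S_1-I$ and $S_2-I$. As $I$ is not blocking, $R\neq\emptyset$.

We claim that every blocking pair $S_3\supseteq I$ meets every edge $g\in R$. Suppose not. By (S1), some end of $g$, say the end $s$ in $S_1$, has at most two neighbours in $S_1\cup S_2$. So $s$ has a neighbour outside $S_1\cup S_2\cup S_3$. Join this neighbour to the other end of $g$ by a path in the connected graph $G^\circ-(S_1\cup S_3)$. We obtain a cycle of $G^\circ-S_3$ whose only edge in $R$ is $g$. This cycle is unbalanced, a contradiction.

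If $I=\emptyset$, then no single vertex meets all edges of $R$, so by the claim every blocking pair is contained in $S_1\cup S_2$. If $|I|=1$, the claim shows that no third blocking pair contains $I$. Hence, when no two blocking pairs are disjoint, their union has at most three vertices.
\end{proof}

\begin{lemma}\label{nonew}
Let $G_1$ be a spanning subgraph of a framework $G$, let $S_1$ be a blocking pair of $G_1$, and let $f$ be an edge of $G_1^\circ-S_1$ such that $G_1\del f$ is $5$-connected. Then every blocking pair $S_2$ of $G\del f$ is a blocking pair of $G$.
\end{lemma}
\begin{proof}
We may assume that $f$ has no end in $S_2$. Then $f$ lies in a cycle of $G_1^\circ-(S_1\cup S_2)$. This cycle is balanced, so $f$ is spanned by the balanced graph $(G^\circ\del f)-S_2$.
\end{proof}

When there is a blocking vertex, Theorem \ref{fixed} says nothing. The last two lemmas of this section deal with that case. The first uses the unrolling operation of \cite{DF}.

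\begin{lemma}\label{unroll}
If a sturdy framework $G$ for $N$ has a blocking vertex $x$, then $N$ has a connected framework in which one vertex lies on every unbalanced cycle.
\end{lemma}
\begin{proof}
If $G$ is a lifted-graphic representation, move its loop, if any, to $x$. Otherwise every loop lies in the star of its vertex. Replace each loop at a vertex $u\neq x$ by a link $ux$. Then (QG3) still holds at every vertex other than $x$. It holds at $x$ because the closure of $E(G^\circ-x)$ is balanced and so contains no loop of $G$. Now apply Lemma \ref{certify}.
\end{proof}

\begin{lemma}\label{almost}
Let $G$ be a sturdy framework for $N$ in which $x$ lies on every unbalanced cycle. Let $xy_1,xy_2,xy_3$ be links, with $y_1,y_2,y_3$ distinct, no two of which lie in a common balanced cycle. Then every vertex $v\notin\{x,y_1,y_2,y_3\}$ is fixed.
\end{lemma}
\begin{proof}
Suppose that $G-v$ has a balancing set $R$ with $|R|\leq2$. By Lemma \ref{twosets}, applied to $G^\circ\del R$ with $\{v\}$ and $\{x\}$, we obtain a balancing set of $G$ by adding to $R$ the edges with all their ends in $\{v,x\}$. This contradicts (S1) and (S2).

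By Lemma \ref{criterion}, it now suffices to show that $N|E(G-v)$ is not graphic. The $3$-connected graph $G-\{v,x\}$ has a cycle $C$ through $y_1,y_2,y_3$. Together with the three links it forms a set of nullity two. This set contains four circuits, namely $C$ and the three theta graphs obtained by removing a segment of $C$ between consecutive vertices $y_i$. So $N|E(G-v)$ is not binary.
\end{proof}

\section{Proof of Theorem \ref{seven}}

Until the last theorem of this section, $M$ is a $7$-connected excluded minor for $\cM$ with at least twelve elements. By (\cite{Oxley}, Section 8.2), $M$ has girth and cogirth at least seven, and deleting one or two elements leaves a $6$-connected or $5$-connected matroid, respectively. Connected frameworks for $M$ are $6$-connected, and those for $M\del e$ are $5$-connected (\cite{Chen}, Lemma 2.7); they have enough vertices by (S1) and the bound on the cogirth. So, if $N$ is $M$ or $M\del e$ and is not graphic, then every connected framework $G$ for $N$ is sturdy, and so is $G\del f$ whenever it is $5$-connected.

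For such $N$ and $G$, call a link $f$ {\em good} if there is a set $F$ of vertices, all fixed in $G\del f$, such that $f$ has both ends in $F$ and is spanned by the other links with both ends in $F$. The following lemma adapts (\cite{Chen}, Lemma 2.15).

\begin{lemma}\label{extend}
Let $f$ be good, and let $H$ be a connected framework for $M\del f$. Then $f$ can be added to $H$ as a link so as to give a framework for $M$. Moreover, for each vertex $a$ of $H$, the flat $\cl_M(E(H-a))$ is a hyperplane or contains $f$.
\end{lemma}
\begin{proof}
Let $f=xy$, and let $H_0$ be $H$ or $H\del e$ according as $N$ is $M$ or $M\del e$. Then $H_0$ is a connected framework for $N\del f$. So each $v\in F$ corresponds to a vertex $v'$ with $\st_{H_0}(v')=\st_{G\del f}(v)$, and the complement of this star in $E(N\del f)$ spans a hyperplane of $M$. This hyperplane is contained in the proper flats $\cl_M(E(G-v))$ and $\cl_M(E(H-v'))$, so it equals both. Hence $\cl_M(E(H-v'))$ contains $f$ if and only if $v\notin\{x,y\}$.

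Any other vertex $a$ of $H$ is incident with none of the links of $G\del f$ that have both ends in $F$. So $f\in\cl_M(E(H-a))$. It follows that adding $f$ between $x'$ and $y'$ gives a connected graph satisfying (QG1)--(QG3) for $M$, and Lemma \ref{certify} applies.
\end{proof}

Call a vertex of a sturdy framework {\em ordinary} if it lies on no cycle of length at most two. By (S1), an ordinary vertex has at most one neighbour that is not ordinary. Also by (S1), a vertex outside a cycle of length at most two but adjacent to it is ordinary, so ordinary vertices exist. To find good links we use a theorem of Mader.

\begin{theorem}(\cite{Mader}.)\label{mader}
Let $C$ be a cycle of a simple $k$-connected graph $J$. If all vertices of $C$ have degree greater than $k$, then $J\del f$ is $k$-connected for some edge $f$ of $C$.
\end{theorem}

\begin{lemma}\label{quasi}
$M$ has a connected framework.
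\end{lemma}
\begin{proof}
We choose $e$ as in \cite{Chen}. The matroid $M$ is not graphic, and each of Tutte's five excluded minors for graphic matroids (\cite{Oxley}, Theorem 10.3.1) has cogirth at most four. So none of them is a contraction of $M$, and $N=M\del e$ is non-graphic for some $e$. Let $G$ be a connected framework for $N$. Since $M\del f\in\cM$ for every $f$, by Lemma \ref{extend} it suffices to find a good link.

\begin{claim}\label{deletable}
Let $U\subseteq V(G)$ with $|U|\leq4$. Let $G_1$ be $G$, or a $5$-connected graph obtained from $G$ by deleting an edge with both ends in $U$. Then some cycle of $G^\circ-U$ has an edge $f$ such that $G_1\del f$ is $5$-connected.
\end{claim}
\begin{proof}[Subproof.]
Each ordinary vertex has at least six neighbours, at least five of them ordinary. By (S1), $G$ has no $K_{2,3}$ subgraph, so at most one vertex has four neighbours in $U$. Hence the ordinary vertices outside $U$ induce a non-empty graph with no isolated vertex and at most one vertex of degree one. This graph has a cycle. Apply Theorem \ref{mader} to that cycle in the simplification of $G_1$.
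\end{proof}

\medskip
Case 1. $G$ has a blocking vertex.
\medskip

By Lemma \ref{unroll} we may assume that a vertex $x$ lies on every unbalanced cycle. Partition the links at $x$ into their parallel classes in $N/E(G-x)$. A cycle through two of these links is balanced exactly when they are in the same class. If there were at most two classes, splitting $x$ accordingly would show that $N$ is graphic (\cite{DF}, Section 2). So there are at least three.

We can choose links $xy_1,xy_2,xy_3$ from distinct classes with $y_1,y_2,y_3$ distinct. Indeed, by (S1) at most one pair $p,q$ of links at $x$ have the same ends. If the choice were impossible, there would be exactly three classes, two of them being $\{p\}$ and $\{q\}$, contrary to (S2). Take $f$ from \ref{deletable} with $U=\{x,y_1,y_2,y_3\}$ and $G_1=G$. It lies in a balanced cycle of $G^\circ-U$, so it is good by Lemma \ref{almost}.

\medskip
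Case 2. $G$ has a blocking pair but no blocking vertex.
\medskip

Let $U$ be the union of the blocking pairs, so $|U|\leq4$ by Lemma \ref{four}. Take $f$ from \ref{deletable} with $G_1=G$. It lies in a balanced cycle of $G^\circ-U$. By Lemma \ref{nonew} and Theorem \ref{fixed}, all vertices outside $U$ are fixed in $G\del f$, so $f$ is good.

\medskip
Case 3. $G$ has no blocking pair.
\medskip

If $f$ is a link such that $G\del f$ is $5$-connected and has no blocking pair, then $f$ is good by Theorem \ref{fixed}, with $F=V(G)$. By \ref{deletable}, there is a link $f_1$ such that $G_1=G\del f_1$ is $5$-connected, so we may assume that $G_1$ has a blocking pair $S_1$. Apply \ref{deletable} to $G_1$, with $U$ consisting of $S_1$ and the ends of $f_1$. For the resulting link $f$, the graph $G\del f$ is $5$-connected, and it has no blocking pair by Lemma \ref{nonew}.
\end{proof}

From now on $G$ is a connected framework for $M$. Since $M\notin\cM$, every framework for $M$ has a bad bracelet. In particular, every connected framework for $M$ has $r(M)$ vertices, and by Lemma \ref{unroll} none has a blocking vertex. For each good link $f$ of $G$, use Lemma \ref{extend} to extend a connected $\cM$-representation of $M\del f$ to a framework $H_f$ for $M$. Then {\em every bad bracelet of $H_f$ contains $f$}.

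\begin{lemma}\label{loopless}
$H_f$ has no loops.
\end{lemma}
\begin{proof}
Suppose that there is a loop at $a$. By Theorem \ref{loop}, the bracelets of $H_f$ are all dependent or all independent. So they are all bad, and they all contain the link $f$. Hence the set $X$ of edges of $H_f\del f$ not incident with $a$ is balanced, and $r_M(X)\leq r(M)-2$. By Lemma \ref{extend}, $X$ spans $f$. Thus $a$ is a blocking vertex of $H_f$, a contradiction.
\end{proof}

\begin{lemma}\label{haspair}
$G$ has a blocking pair.
\end{lemma}
\begin{proof}
Suppose not. Let $B$ be a bad bracelet and $u$ an ordinary vertex of $G$. The edges at $u$ go to at least seven distinct neighbours, and at least five of these edges are outside $B$. We claim that, for some such edge $f\notin B$, the graph $G\del f$ has no blocking pair.

Otherwise, let $f_1$ be one of them, and let $S_1$ be a blocking pair of $G\del f_1$. Then $u\notin S_1$, so a second such edge $f_2$ has no end in $S_1$. Let $S_2$ be a blocking pair of $G\del f_2$; it contains no end of $f_2$. There is a third edge at $u$ with no end in $S_1\cup S_2$, and $G^\circ-(S_1\cup S_2\cup\{u\})$ is connected. So $f_2$ lies in a cycle of $(G^\circ\del f_1)-(S_1\cup S_2)$. This cycle is balanced, so $S_2$ is a blocking pair of $G$, a contradiction.

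Take $f$ as in the claim. By Theorem \ref{fixed}, $f$ is good and all vertices of $G$ are fixed. So $H_f$ and $G$ have the same stars, and $H_f=G$ by Lemma \ref{loopless}. This is impossible, as $f\notin B$.
\end{proof}

Let $U$ be the union of the blocking pairs of $G$, and put $F=V(G)-U$ and $K=G^\circ-U$. By Lemmas \ref{four} and \ref{haspair}, $2\leq|U|\leq4$, and $K$ is balanced and $2$-connected. By Theorem \ref{fixed} and Lemma \ref{nonew}, the vertices of $F$ are fixed in $G$, and in $G\del f$ for every $f\in E(K)$. Hence all edges of $K$ are good. The next lemma recovers the three pairings of Section 3.

\begin{lemma}\label{six}
Every vertex of $K$ has degree at most six in $K$.
\end{lemma}
\begin{proof}
Let $\cH=\{H_f:f\in E(K)\}$, where graphs with the same stars are identified. We regard $F$ as a set of vertices, and $K$ as a subgraph, of every member of $\cH$. It suffices to divide $\cH$ into at most three families, each with a common bad bracelet. For then these bracelets cover $E(K)$, and each has at most two edges at any vertex of $F$. So we may assume that $|\cH|\geq4$.

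Let $Z$ and $W$ be the sets of elements that lie in exactly one and in none, respectively, of the stars of the vertices of $F$. Let $Q$ be the simplification of $(M/E(K))|Z$, and call its elements {\em points}. None of these depends on a member of $\cH$.

Consider $H\in\cH$. The edges of $H-F$ are those of $W$, so $|W|\leq4$ by (S1), and every vertex $a$ of $H-F$ is incident with an edge of $Z$. Let $L_a$ be the set of points given by these edges. Since $K$ is connected and balanced, Lemma \ref{basic} and (QG3) give the following facts. The sets $L_a$ partition $E(Q)$, and any union of them is a flat of $Q$. A set of points meeting exactly $j$ parts has rank $j$ if it has only one point in each, and rank $j+1$ otherwise. Call a part with more than one point a {\em line} of $H$.

There is a line $L_a$, since otherwise $W$ would be balancing. For any other vertex $b$ of $H-F$, the complement of $\st_H(b)$ is the closure of $E(K)$ together with the edges of $Z$ not at $b$. The remaining star $\st_H(a)$ is then determined, because $H$ is loopless. Thus $H$ is determined by its partition of $E(Q)$.

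\begin{claim}\label{independent}
$E(Q)$ is independent.
\end{claim}
\begin{proof}[Subproof.]
Suppose not. Then each $H\in\cH$ has at least two lines or has a line with at least three points. So the union $Q_0$ of its lines is the set of non-coloops of $Q$, and the number of its lines is $j=r_Q(Q_0)-1$. Both are independent of $H$.

Let $H'\neq H$ be in $\cH$, and let $L'$ be a line of $H'$ that is not a line of $H$. Distinct rank-$2$ flats share at most one point, so $L'$ meets two lines of $H$. It lies in their union, which is a flat, and hence $|L'|=2$. If $j\geq3$, then $Q_0-L'$ contains one line of $H$ and meets all the others, so it spans $Q_0$. This is impossible, as $Q_0-L'$ is a flat. So $j=2$, and the other line of $H'$ also has two points. Then $|Q_0|=4$ and there are at most three possible partitions, contrary to $|\cH|\geq4$.
\end{proof}

By \ref{independent}, each $H\in\cH$ has exactly one line $L(H)$. It has two points and determines $H$. Moreover, $E(Q)$ is a basis of $M/E(K)$. For $g\in W$, let $T_g\cup\{g\}$ be the fundamental circuit of $g$ with respect to this basis, where $T_g\subseteq E(Q)$.

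Suppose that $L(H)=L_a$ and that $g$ has ends $b,c$ in $H$. Then $T_g\subseteq L_a\cup L_b\cup L_c$. A circuit cannot meet a union of cocircuits in exactly one element. So $T_g$ meets $L_b$ and $L_c$, and if $a\notin\{b,c\}$ it contains both or neither of the points of $L_a$. Therefore either $|T_g|=2$, or $L(H)\subseteq T_g$ and $|T_g|\in\{3,4\}$.

As $a$ is not a blocking vertex of $H$, some $g\in W$ avoiding $a$ has $|T_g|=4$. Call this set $T$. The pairs $L(H)$, for $H\in\cH$, all lie in $T$, and they cover $T$ because there are at least four of them. Hence every $g\in W$ has $|T_g|=2$ or $T_g=T$. Call $g$ {\em odd} in the second case.

Form a graph $\Gamma$ on $F\cup E(Q)$ from $K$ as follows. Each edge of $Z$ joins its end in $F$ to its point, and each $g\in W$ that is not odd joins the two points of $T_g$. Then each $H\in\cH$ is obtained from $\Gamma$ by identifying the two points of $L(H)$ and adding the odd edges between the two points of $T-L(H)$. For $t\in L(H)$, the graph $\Gamma-t$ is a connected spanning subgraph of $H$ of rank $r(M)-1$, so it is balanced. Hence an unbalanced cycle of $H$ without odd edges is a path of $\Gamma$ between the points of $L(H)$.

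\begin{claim}\label{complementary}
If $H,H'\in\cH$ and $L(H')=T-L(H)$, then every bad bracelet $B$ of $H$ is a bad bracelet of $H'$.
\end{claim}
\begin{proof}[Subproof.]
One cycle $C$ of $B$ avoids the identified vertex of $H$, so it contains an odd edge $g$. The other cycle is then a path $P$ of $\Gamma-L(H')$ between the points of $L(H)$.

Suppose that $C$ consists of two odd edges, and let $H=H_f$. As $K\del f$ is connected, $\Gamma$ has a path $P'$ between the points of $L(H)$ that avoids $f$ and has a non-empty interior contained in $F$. Its two edges in $Z$ give distinct points, so $C\cup P'$ is a bracelet of $H$. Both $C\cup P$ and $C\cup P'$ are theta graphs in $H'$, so both are dependent. Hence $C\cup P'$ is a bad bracelet of $H_f$ avoiding $f$, a contradiction.

So $C\del g$ is a path of $\Gamma$ between the points of $L(H')$, disjoint from $P$. In $H'$, the sets $C\del g$ and $P\cup\{g\}$ are disjoint cycles. They are proper subsets of $B$, and so are independent. Thus $B$ is a bracelet of $H'$, and it is bad since this depends only on its rank.
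\end{proof}

The set $T$ has three partitions into two pairs. By \ref{complementary}, they give the required families.
\end{proof}

\begin{lemma}\label{degreeseven}
Some vertex of $K$ has degree at least seven in $K$.
\end{lemma}
\begin{proof}
Let $S$ be a blocking pair of $G$, and put $J=G^\circ-S$. The cycles of $J$ are circuits of $M$, so $J$ has girth at least seven. Call a vertex of $J$ {\em clean} if all edges of $G$ incident with it belong to $J$.

Let $A$ consist of a vertex $u$ of $J$ and its neighbours in $J$. By (S1), each vertex of $S$ sends at most two edges to $A$, and there is at most one loop on $A$. So at most five edges outside $J$ meet $A$. Since $u$ is incident with at least seven edges of $G$, it has at least two clean neighbours in $J$. It follows that $J$ has a cycle of clean vertices, and hence a path on seven clean vertices.

By the girth of $J$, each of the at most two vertices of $U-S$ is equal or adjacent to at most three vertices of this path. A remaining vertex of the path has all its edges in $K$.
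\end{proof}

We can now complete the proof of Theorem \ref{seven}, in the following form.

\begin{theorem}
The matroids $U_{3,7}$ and $U_{4,7}$ are $7$-connected excluded minors for $\cM$, and every $7$-connected excluded minor $M$ for $\cM$ is isomorphic to one of them.
\end{theorem}
\begin{proof}
Neither $U_{3,7}$ nor $U_{4,7}$ is quasi-graphic (\cite{Chen}, Theorems 3.1 and 3.2). Their single-element deletions and contractions are $U_{2,6}$, $U_{3,6}$ and $U_{4,6}$. These have frameworks without bracelets, namely six parallel links, a triangle with every edge doubled, and $K_4$. So $U_{3,7}$ and $U_{4,7}$ are excluded minors for $\cM$. By (\cite{Oxley}, Section 8.6), the matroids with no $k$-separation for any $k$ are the uniform matroids $U_{r,n}$ with $|n-2r|\leq1$. In particular, both are $7$-connected.

Lemmas \ref{six} and \ref{degreeseven} contradict each other, so $M$ has at most eleven elements. Then $M$ has no $k$-separation for any $k$, and $M\cong U_{r,n}$ with $|n-2r|\leq1$. If $r\leq3$, then $M$ is a minor of $U_{3,7}$. If $r\geq4$, then $U_{4,7}$ is a minor of $M$. No excluded minor is a proper minor of another, so the theorem follows.
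\end{proof}

\begin{thebibliography}{99}

\bibitem{Bol} B. Bollob\'as, The isoperimetric number of random regular graphs, European J. Combin. 9 (1988), 241--244.

\bibitem{BFS} N. Bowler, D. Funk, and D. Slilaty, Describing quasi-graphic matroids, European J. Combin. 85 (2020), 103062.

\bibitem{Chen} R. Chen, The $9$-connected excluded minors for the class of quasi-graphic matroids, arXiv preprint, June 2021.

\bibitem{CG} R. Chen and J. Geelen, Infinitely many excluded minors for frame matroids and for lifted-graphic matroids, J. Combin. Theory Ser. B 133 (2018), 46--53.

\bibitem{CW} R. Chen and G. Whittle, On recognising frame and lifted-graphic matroids, arXiv:1601.01791.

\bibitem{DF} M. DeVos and D. Funk, Almost balanced biased graph representations of frame matroids, Adv. in Appl. Math. 96 (2018), 139--175.

\bibitem{DFP} M. DeVos, D. Funk, and I. Pivotto, On excluded minors of connectivity 2 for the class of frame matroids, European J. Combin. 61 (2017), 167--196.

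\bibitem{FM} D. Funk and D. Mayhew, On excluded minors for classes of graphical matroids, arXiv:1706.06265.

\bibitem{GGW} J. Geelen, B. Gerards, and G. Whittle, Quasi-graphic matroids, J. Graph Theory 87 (2018), 253--264. We cite the corrected version, arXiv:1512.03005.

\bibitem{KW} J. H. Kim and N. C. Wormald, Random matchings which induce Hamilton cycles, and Hamilton decompositions of random regular graphs, J. Combin. Theory Ser. B 81 (2001), 20--44.

\bibitem{Mader} W. Mader, Ecken vom Grad $n$ in minimalen $n$-fach zusammenh\"angenden Graphen, Arch. Math. 23 (1972), 219--224.

\bibitem{Oxley} J. Oxley, Matroid Theory, second edition, Oxford University Press, 2011.

\bibitem{Piv} I. Pivotto, Even cycle and even cut matroids, Ph.D. thesis, University of Waterloo, 2011.

\bibitem{Wor} N. C. Wormald, The asymptotic distribution of short cycles in random regular graphs, J. Combin. Theory Ser. B 31 (1981), 168--182.

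\bibitem{Zas} T. Zaslavsky, Biased graphs. II. The three matroids, J. Combin. Theory Ser. B 51 (1991), 46--72.

\end{thebibliography}

\end{document}
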